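\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cP{\mathcal{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Algebraic Numbers Made from Automatic Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every algebraic number in the field generated by $r$ continued fractions with linearly recurrent partial quotients has degree at most $(r+1)^r/r!$. The bound persists when all limits of shifts and their reversals are adjoined, and it is sharp for $r=1,2$. In particular, the Lagrange value of such a continued fraction is rational, quadratic, or transcendental. The same method shows that an algebraic number of degree $D$ cannot be a rational function of automatic continued fractions having fewer than $\log D$ states in total. We also prove the conjecture of Badziahin and Shallit on $k$-regular continued fractions when the geometric mean of the first $n$ partial quotients is $n^{o(1)}$.
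\end{abstract}

\section{Introduction}

We write $[a_0,a_1,a_2,\ldots]$ for the simple continued fraction
$$a_0+\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}}\ .$$
Changing finitely many terms does not change the field that this number generates, so we take every $a_i$, including $a_0$, to be a positive integer.

The quadratic irrationals are the numbers with ultimately periodic expansions. Algebraic numbers of higher degree are believed to have expansions with no simple pattern. A basic test of this belief comes from the {\it automatic\/} sequences, which are the letter-to-letter images of fixed points of morphisms of constant length $k\ge2$. We call the letters of the morphism {\it states}. After work of Queff\'elec \cite{Q} on the Thue-Morse sequence, and of Adamczewski and Bugeaud \cite{AB}, Bugeaud \cite{B} proved that an automatic continued fraction is quadratic or transcendental. He obtained the same conclusion for every sequence of linear block complexity, and Stephan \cite{St} has recently given a quantitative refinement.

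These theorems concern one number at a time. It is natural to ask which algebraic numbers can be obtained from {\it several\/} simple continued fractions by the operations $+,-,\times,\div$. For base-$b$ expansions, Adamczewski and Faverjon \cite{AF1,AF2} answered the analogous question by Mahler's method: a rational function over $\Q$ of automatic numbers is rational or transcendental. For continued fractions we know of no comparable result. The criteria above do not apply, because arithmetic need not preserve any visible pattern. Badziahin and Shallit \cite{BS} gave a striking example: the number
$$\sigma=[1,2,1,4,1,2,1,8,\ldots]$$
has slowly growing partial quotients, while some of those of $\sigma^2$ grow doubly exponentially. Bounded partial quotients do not help by themselves, since every real number is a sum of two numbers that have them \cite{H}.

In this paper we show that the degree of an algebraic number obtained in this way is bounded, {\it independently of the rational function used}. An algebraic number in the field generated by $r$ linearly recurrent continued fractions has degree at most
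$$C_r:=\frac{(r+1)^r}{r!}=\prod_{j=1}^r\Bigl(1+\frac1j\Bigr)^j<e^r .$$
For example, no algebraic number of degree $5$ or more is the sum or product of two such numbers. For arbitrary automatic continued fractions, in any bases, the bound holds with $r$ equal to the total number of states. Square roots of primes show that the degree $2^r$ occurs. The precise statements are Theorem~\ref{main} and Corollary~\ref{cor}.

The partial quotients of $\sigma$ are not automatic, but they are {\it $k$-regular\/} with $k=2$. This means that the subsequences $(a_{k^mN+j})_{N\ge0}$, for $m\ge0$ and $0\le j<k^m$, span a finite-dimensional space over $\Q$.

\begin{conjecture}[Badziahin and Shallit \cite{BS}]\label{conj}
If $(a_n)$ is a $k$-regular sequence of positive integers, then $[a_0,a_1,\ldots]$ is quadratic or transcendental.
\end{conjecture}

We do not settle this conjecture in full. In Section~\ref{reg} we prove it for all sequences except those with $a_0\cdots a_n\ge n^{cn}$ for some $c>0$ and all large $n$.

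Our notation is as follows. For a word $z=a_0\cdots a_n$ with convergents $p_j/q_j$, put
$$M(z)=\begin{bmatrix}a_0&1\\1&0\end{bmatrix}\cdots\begin{bmatrix}a_n&1\\1&0\end{bmatrix}=\begin{bmatrix}p_n&p_{n-1}\\q_n&q_{n-1}\end{bmatrix},\qquad K(z)=p_n .$$
Reversing $z$ transposes $M(z)$. Since $K(z)$ is the largest entry, we have
\begin{equation}\label{cont}
K(y)K(z)\le K(yz)\le 2K(y)K(z),\qquad K(z)\le\tr M(z)\le2K(z).
\end{equation}

An infinite set $\cP$ of words over a finite alphabet, closed under taking factors, is a {\it linearly recurrent language\/} if there is a constant $\kappa$ such that each $u\in\cP$ is a factor of every word of $\cP$ that is at least $\kappa$ times as long. A sequence is linearly recurrent if its set of factors is. Examples are the periodic sequences and the fixed points of primitive morphisms \cite[Proposition 25]{DHS}, together with their letter-to-letter images. Thus the Thue-Morse, Fibonacci, and Rudin-Shapiro sequences are included.

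We will need Schmidt's Subspace Theorem \cite{Sch}.

\begin{theorem}\label{sub}
Let $L_1,\ldots,L_d$ be linearly independent linear forms in $d\ge2$ variables with algebraic coefficients, and let $\eps>0$. The nonzero $y\in\Z^d$ with $|L_1(y)\cdots L_d(y)|\le|y|^{-\eps}$ lie in finitely many proper subspaces of $\Q^d$.
\end{theorem}

\section{Block structures}

We cut our sequences into blocks of length comparable to $n$, and then let $n$ grow. To avoid repeatedly extracting subsequences, fix a nonprincipal ultrafilter on the positive integers. Limits in $n$ are taken along it, and ``for almost all $n$'' means ``on a set belonging to it''.

\begin{definition}
A {\it block structure of rank $r$\/} consists of a finite alphabet $\Sigma$, linearly recurrent languages $\cP_1,\ldots,\cP_r$ over $\Sigma$, and for each $n$ a morphism $w\mapsto w^{(n)}$ from $\Sigma^*$ to words of positive integers. We require that the {\it weight\/}
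$$|w|:=\lim_n\frac1n\log K(w^{(n)})$$
be finite and positive for each letter. By \eqref{cont}, weight is additive.

The structure {\it represents\/} a number $\xi$ if for every large $T$ there is a word $w\in\Sigma^*$ with $T\le|w|\le2T$ such that
\begin{itemize}
\item[(i)] $w$ is a concatenation of $o(T)$ pieces, each a single letter or a word of some $\cP_i$;
\item[(ii)] for almost all $n$, either $w^{(n)}$ or its reversal is a prefix of the expansion of $\xi$.
\end{itemize}
\end{definition}

The disjoint union of two block structures represents every number that either one does, and the ranks add.

For a sequence $\bf a$, let $\mathcal C({\bf a})$ be the set of numbers $[b_0,b_1,\ldots]$ such that either all the words $b_0\cdots b_n$ are factors of $\bf a$, or all the words $b_n\cdots b_0$ are.

\begin{proposition}\label{blocks}
\mbox{}
\begin{itemize}
\item[(a)] If $\bf a$ is linearly recurrent, then each finite subset of $\mathcal C({\bf a})$ is represented by a structure of rank $1$.
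\item[(b)] An automatic continued fraction with $s$ states is represented by a structure of rank at most $s$.
\end{itemize}
\end{proposition}

\begin{proof}
The partial quotients are bounded in both cases, so a block of length $\asymp n$ has $\log K\asymp n$.

(a) Write each given expansion as a right-infinite or left-infinite word whose factors are factors of $\bf a$. If $\bf a$ is periodic with period $z$, each of these words consists of copies of $z^n$ and one end block of length $\asymp n$. Take a letter $c$ for $z^n$, a letter for each end block, and $\cP_1=c^*$.

Otherwise choose a factor $y_n$ of length $n$, and cut $\bf a$ at the beginning of each occurrence of $y_n$. The words between consecutive cuts are the {\it return words}. By \cite[Theorem 24]{DHS} there are at most $\kappa'$ of them, with lengths between $n/\kappa'$ and $\kappa'n$, where $\kappa'$ is independent of $n$. Their number is constant for almost all $n$, and we label them by letters. Let $\cP_1$ be the set of words that label a succession of return words in $\bf a$ for almost all $n$. This set is closed under factors and has words of every length.

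If $u\in\cP_1$ has $j\ge1$ letters, then $u^{(n)}y_n$ is a factor of $\bf a$ of length at most $(\kappa'+1)jn$. It therefore occurs in $w^{(n)}$ whenever $w\in\cP_1$ has at least $\kappa\kappa'(\kappa'+1)j$ letters. The cuts in this occurrence are determined by the word $u^{(n)}y_n$ itself, so $u$ is a factor of $w$. Hence $\cP_1$ is linearly recurrent.

Each given word is cut in the same way into return words and one end block. We can take the end block to have length $\asymp n$, and we give it a letter of its own. For every $j$, the $j$ return words next to it have the same labels for almost all $n$, and these labels form a word of $\cP_1$. This gives (i) and (ii).

(b) Let the expansion be $\chi({\bf w})$, where $\chi$ is letter-to-letter and $\bf w$ is fixed by a morphism $\varphi$ of constant length $k$. Draw an arrow from each state $c$ to each letter of $\varphi(c)$. Call a strongly connected component {\it terminal\/} if no arrow leaves it. After replacing $\varphi$ by a power, we may assume that its restriction to each terminal component is primitive. Let the $\cP_i$ be the languages of these restrictions, and put $c^{(n)}=\chi(\varphi^m(c))$, where $k^m\le n<k^{m+1}$. The prefixes of $\bf w$ satisfy (ii).

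Every $\varphi^s(c)$ contains a terminal letter, so the proportion of nonterminal letters in $\varphi^{js}(c)$ is at most $(1-k^{-s})^j$. These letters therefore have density zero in $\bf w$. Since ${\bf w}=\varphi^j({\bf w})$, the prefix with $\ell$ letters can be cut into at most $\ell/k^j+o(\ell)$ pieces of the required kind. As $j$ is arbitrary, (i) follows.
\end{proof}

\section{Traces and norms}

In this section we show that a single trace controls all the matrix products along a linearly recurrent language, uniformly over all valuations.

Let $\nu$ be a real-valued valuation of a field. The {\it size\/} of a scalar, vector, or matrix is the maximum of $-\nu$ over its entries, and $\|\cdot\|$ denotes the maximum of the size and $0$. Consider $2\times2$ matrices of determinant $\pm1$. For these, $\|A\|$ equals the size, $\|A^{-1}\|=\|A\|$, and
$$\langle A,B\rangle:=\|A\|+\|B\|-\|AB\|\ge0 .$$
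We begin with an ultrametric form of the avalanche principle of Goldstein and Schlag \cite{GS}.

\begin{lemma}\label{aval}
If $\langle A,B\rangle+\langle B,C\rangle<2\|B\|$, then $\langle AB,C\rangle=\langle B,C\rangle$.
\end{lemma}

\begin{proof}
Row and column operations over the valuation ring do not change sizes. So we may assume that $B={\rm diag}(\beta,\pm\beta^{-1})$, where $\beta$ has size $\|B\|$. With $A_1,A_2$ the columns of $A$ and $C_1,C_2$ the rows of $C$, we have
$$ABC=\beta A_1C_1\pm\beta^{-1}A_2C_2 .$$
Since $\|AB\|>\|A\|-\|B\|$, the column $\beta A_1$ has size $\|AB\|$. Likewise $\beta C_1$ has size $\|BC\|$. The first term thus has size $\|AB\|+\|BC\|-\|B\|$. The second has size at most $\|A\|+\|C\|-\|B\|$, which is smaller by hypothesis. Hence $\|ABC\|=\|AB\|+\|BC\|-\|B\|$.
\end{proof}

The next result is in the spirit of the uniform convergence theorems of Lenz \cite{Le}. What matters for us is that $u$ and $C$ depend neither on the matrices nor on the valuation.

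\begin{proposition}\label{trace}
Let $\cP$ be a linearly recurrent language whose letters have positive weights, and let $\eps>0$. There are a nonempty word $u\in\cP$ and a constant $C$ with the following property. Assign to each letter $c$ a matrix $M_c$ of determinant $\pm1$ over any valued field, extend multiplicatively to words, and put $h=\max_c\|M_c\|$. Then
$$\|M_w\|\le\frac{|w|}{|u|}\,\|\tr M_u\|+(\eps|w|+C)\,h\qquad(w\in\cP).$$
\end{proposition}

\begin{proof}
Write $\|w\|$ for $\|M_w\|$. Rescale so that the weights of the letters lie in an interval $[1,T_0]$. Choose $\kappa\ge1$ such that $f\in\cP$ is a factor of $w\in\cP$ whenever $|w|\ge\kappa|f|$. For $T\ge T_0$ put
$$\rho(T)=\sup\{\|w\|/|w|:\ w\in\cP,\ |w|\ge T\}\le h .$$
This decreases to a limit $\rho(\infty)\ge0$. The supremum is attained with $|w|\le3T$, because heavier words can be cut into pieces with weights in $[T,3T]$. Also
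\begin{equation}\label{up}
\|w\|\le\rho(T)|w|+Th\qquad(w\in\cP).
\end{equation}

Put $P=T^2$ and $T'=6\kappa^2P$. Take a word of weight in $[T',3T']$ that attains $\rho(T')$. It contains every $f\in\cP$ with $|f|\le6\kappa P$. Applying \eqref{up} to the parts before and after $f$, we get
\begin{equation}\label{low}
\|f\|\ge\rho(T)|f|-d,\qquad\text{where }d=3T'\bigl(\rho(T)-\rho(T')\bigr)+2Th .
\end{equation}

We claim that $\rho(\infty)\ge\rho(T)-2d/P$. We may assume that $\rho(T)P>2d$. Take any word $f_1\cdots f_j\in\cP$ with all $|f_i|\in[P,2P]$. By \eqref{low} we have $\|f_i\|>d$ and $\langle M_{f_i},M_{f_{i+1}}\rangle\le d$. Lemma~\ref{aval} and induction give $\langle M_{f_1\cdots f_i},M_{f_{i+1}}\rangle\le d$. Hence
$$\|f_1\cdots f_j\|\ge\rho(T)|f_1\cdots f_j|-2jd,$$
and the claim follows on letting $j\to\infty$.

In terms of $\Delta(T)=\rho(T)-\rho(\infty)$, the claim implies
$$\Delta(T')\le\Bigl(1-\frac1{36\kappa^2}\Bigr)\Delta(T)+\frac hT .$$
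Iterate the map $T\mapsto T'$, starting from $\Delta(T_0)\le h$. Along the resulting sequence, $\Delta(T)\le o(1)h$ uniformly in the matrices and the valuation. Since $d/P\le18\kappa^2\Delta(T)+2h/T$, we can fix $T$, independent of the matrices and the valuation, with $d/P\le\eps h$.

Now take $p\in\cP$ with $|p|\in[P,2P]$. Two adjacent factors with weights in $[2\kappa P,3\kappa P]$ both contain $p$, so $\cP$ has a word $pqp$ of weight at most $6\kappa P$. Put $u=pq$. The Cayley-Hamilton theorem gives
$$M_{pqp}=(\tr M_u)M_p\pm M_q^{-1}.$$
By \eqref{up} and \eqref{low},
$$\rho(T)(|u|+|p|)-d\le\max\bigl(\|\tr M_u\|+\rho(T)|p|,\ \rho(T)|q|+Th\bigr).$$
If the first term is the maximum, then $\rho(T)\le\|\tr M_u\|/|u|+d/P$. Otherwise $2\rho(T)|p|\le d+Th\le2d$, so that $\rho(T)\le d/P$. In either case \eqref{up} finishes the proof.
\end{proof}

\section{The bound on the degree}

Let $\xi_1,\ldots,\xi_g$ be represented by a block structure of rank $r\ge1$. Let $F\subset\Q(\xi_1,\ldots,\xi_g)$ be a number field of degree $D$, with basis $\theta_1,\ldots,\theta_D$. Write
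$$\theta_l=P_l(\xi)/P_0(\xi),$$
where the $P_l$ are integer polynomials of degree at most $e\ge1$ in each variable. Put
$$b=2eg(r+1),\qquad\mu=\max_{c\in\Sigma}|c| .$$

We suppose that $D>C_r$ and derive a contradiction. As in Mahler's method, we pass to the Zariski closure of a sequence of matrices. We then apply the Subspace Theorem to a filtered space of functions on it, following the proof of Siegel's theorem by Corvaja and Zannier \cite{CZ} (see also \cite{RV}). Proposition~\ref{trace} is what makes the final estimate independent of $b$.

Let $x_n$ be the integer vector formed by all entries of the matrices $M(c^{(n)})$, for $c\in\Sigma$. The polynomials over $\Q$ that vanish at $x_n$ for almost all $n$ form a prime ideal. Let $V$ be the corresponding affine variety and $m\ge1$ its dimension. It is geometrically irreducible, since its rational points are dense. A nonzero $f\in\Q(V)$ is defined and nonzero at $x_n$ for almost all $n$. Each $w\in\Sigma^*$ gives a matrix $M_w$ over $\Q[V]$, of determinant $\pm1$, whose value at $x_n$ is $M(w^{(n)})$.

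For $f\in\Q(V)\otimes_\Q\R$ put
$$v(f)=-\lim_n\frac1n\log|f(x_n)|\ \in\ \R\cup\{\infty\}.$$
Then $v(ff')=v(f)+v(f')$ and $v(f+f')\ge\min(v(f),v(f'))$. The values of a nonzero element of $\Q[V]$ have bounded denominators, so $v$ is finite on it. Thus $v$ restricts to a valuation of $\Q(V)$, trivial on $\Q$.

Let $\delta$ and $\eps$ be small positive rationals, and put $\delta'=\delta+2\eps b$. Let $u_i$ be the word that Proposition~\ref{trace} gives for $\cP_i$ and $\eps$. Choose an integer $N\ge\max_i|u_i|/\eps$ and set
$$t_i=(\tr M_{u_i})^{\lceil N/|u_i|\rceil}.$$
By \eqref{cont} we have $N\le-v(t_i)\le(1+\eps)N$.

Choose a normal projective model $Y$ of $\Q(V)$ that maps to the projective closure of $V$, and on which $(t_1,\ldots,t_r)$ defines a morphism to the blow-up of $(\mathbb P^1)^r$ at $(\infty,\ldots,\infty)$. We use the following effective $\Q$-Cartier divisors on $Y$:
\begin{itemize}
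\item $H$, the pullback of the hyperplane at infinity;
\item $B_i$, which is $1/N$ times the polar divisor of $t_i$, and $B=B_1+\cdots+B_r$;
\item $E$, which is $1/N$ times the pullback of the exceptional divisor (so $E=B$ if $r=1$).
\end{itemize}
Here $H$ and the $B_i$ are nef, and $H^m>0$.

A valuation $\nu$ of $\Q(V)$, trivial on $\Q$, is evaluated on a divisor by taking a local equation at its center. We have $\nu(H)=\max_c\|M_c\|$, $\nu(B_i)=\|t_i\|/N$, and $\nu(E)=\min_i\nu(B_i)$. In particular,
\begin{equation}\label{values}
v(H)=\mu,\qquad v(B)\le(1+\eps)r,\qquad v(E)\ge1 .
\end{equation}
For a Cartier divisor $G$ we regard $H^0(G)$ as a subspace of $\Q(V)$. Its elements satisfy $v(f)\ge-v(G)$. For rational $\tau\in[0,r+1]$ define
$$G_\tau=(b+1)B-\tau E+\delta'H .$$

\begin{lemma}\label{vol}
The divisor $G_\tau$ is nef, and
$$G_0^m-G_\tau^m\le\sum_{s=1}^{\min(r,m)}\frac{\tau^s}{s!}\binom ms B^s(\delta'H)^{m-s}.$$
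\end{lemma}

\begin{proof}
The ideal of a point of $(\mathbb P^1)^r$ is generated by multilinear forms. So $B-E$ is nef, and hence so is $G_\tau$.

The divisor $NB_i$ is linearly equivalent to the zero divisor of $t_i$, which is disjoint from $B_i$ and from $E$. Thus every intersection number containing $B_i^2$ or $B_iE$ vanishes. It follows that those containing $B^{r+1}$ vanish, and that
$$G_0^m-G_\tau^m=-\sum_{s=1}^m\tau^s\binom ms(-E)^s(\delta'H)^{m-s}.$$
The effective divisors $N(B_i-E)$ have no common point, so we have an exact sequence of vector bundles
$$0\longrightarrow\mathcal O(NE)\longrightarrow\bigoplus_{i=1}^r\mathcal O(NB_i)\longrightarrow\mathcal Q\longrightarrow0 .$$
Numerically, $c_s(\mathcal Q)=N^s\bigl(B^s/s!+(-E)^s\bigr)$ for $s\ge1$. The bundle $\mathcal Q$ is globally generated, so its Chern classes are represented by nonnegative cycles \cite[Example 12.1.7]{F}. Therefore $-(-E)^sH^{m-s}\le B^sH^{m-s}/s!$, as required.
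\end{proof}

Let $\ell$ be a large and sufficiently divisible integer, and put
$$S=H^0\bigl(\ell(B+\delta H)\bigr).$$
We will find many elements of $S\otimes_\Q F$ with large valuation, by replacing the $\xi_j$ with their convergents.

Take words $w_1,\ldots,w_g$ that represent $\xi_1,\ldots,\xi_g$ for $T=(r+1)\ell$. Let $p_j,q_j$ be the entries of the first column of $M_{w_j}$, or of its first row in the reversed case. At $x_n$ the quotient $p_j/q_j$ is a convergent of $\xi_j$, and so
\begin{equation}\label{approx}
v(q_j)=-|w_j|,\qquad v(\xi_j-p_j/q_j)\ge2(r+1)\ell .
\end{equation}
Assign each piece of $w_1,\ldots,w_g$ that is not a single letter to one language $\cP_i$ containing it. Let $\alpha_i$ be $e$ times the total weight assigned to $\cP_i$. Then $\sum\alpha_i\le e\sum|w_j|\le b\ell$. Define the elements
$$\Omega=\prod_{j=1}^gq_j^e\,\prod_{i=1}^rt_i^{\lfloor(b\ell-\alpha_i)/N\rfloor},\qquad A_l=\Omega\,P_l(p_1/q_1,\ldots,p_g/q_g)$$
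of $\Q[V]$. We have
\begin{equation}\label{omega}
-v(\Omega)\ge\sum_i\alpha_i+\sum_i(b\ell-\alpha_i-N)=rb\ell-rN .
\end{equation}
On the other hand, apply Proposition~\ref{trace} to each piece, using the valuation $\nu$ of any prime divisor of $Y$. There are $o(\ell)$ pieces, so uniformly in $\nu$ we get
$$\|A_l\|\le e\sum_j\|M_{w_j}\|+\sum_i(b\ell-\alpha_i)\nu(B_i)\le b\ell\,\nu(B)+\bigl(\eps b\ell+o(\ell)\bigr)\nu(H).$$
For large $\ell$ we therefore have a $\Q$-linear map
$$\Phi:S\otimes F\longrightarrow H^0(\ell G_0),\qquad\sum_lf_l\theta_l\longmapsto\sum_lf_lA_l .$$
By \eqref{values} and \eqref{approx}, every $f\in S\otimes F$ satisfies
$$v\Bigl(f-\frac{\Phi(f)}{\Omega P_0(\xi)}\Bigr)\ge\ell\,(r+2-\eps r-\delta\mu).$$
If moreover $\Phi(f)\in H^0(\ell G_\tau)$, then \eqref{values} and \eqref{omega} give
$$v\bigl(\Phi(f)/\Omega\bigr)\ge\ell\bigl(\tau-r-\eps(b+1)r-\delta'\mu\bigr)-rN .$$
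Put $\eta=2\eps(b+1)r+\delta'\mu$. For large $\ell$, the last two inequalities show that $\Phi^{-1}(H^0(\ell G_\tau))$ is contained in
$$S_\tau=\{f\in S\otimes F:\ v(f)\ge\ell(\tau-r-\eta)\}.$$
In particular $S_0=S\otimes F$.

Although $\Phi$ is only $\Q$-linear, $S_\tau$ is a vector space over $F$. So its codimension over $F$ is at most
$$\frac1D\bigl(\dim H^0(\ell G_0)-\dim H^0(\ell G_\tau)\bigr).$$
For a nef divisor $G$ we have $\dim H^0(\ell G)=G^m\ell^m/m!+O(\ell^{m-1})$; see \cite[Corollary 1.4.41]{L}. Lemma~\ref{vol} now gives, as $\ell\to\infty$,
\begin{equation}\label{codim}
\frac{{\rm codim}_FS_\tau}{\dim S}\le\Bigl(\frac{\delta'}\delta\Bigr)^m\frac{\psi(\tau)}D+o(1),
\end{equation}
where
$$\psi(\tau)=\sum_{s=1}^{\min(r,m)}\pi_s\frac{\tau^s}{s!},\qquad\pi_s=\binom ms\frac{B^s(\delta H)^{m-s}}{(B+\delta H)^m}.$$
The $\pi_s$ are nonnegative and have sum at most $1$. Hence
\begin{equation}\label{int}
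\int_0^{r+1}\psi(\tau)\,d\tau\le\max_{1\le s\le r}\frac{(r+1)^{s+1}}{(s+1)!}=C_r .
\end{equation}

Let $\tau_j=j(r+1)/J$ for $0\le j\le J$, and let $d=\dim S$. Choose an $F$-basis $f_1,\ldots,f_d$ of $S\otimes F$ that contains a basis of each $S_{\tau_j}$. By \eqref{codim},
\begin{align*}
\frac1{\ell d}\sum_{i=1}^dv(f_i)&\ge-r-\eta+\frac{r+1}J\sum_{j=1}^J\frac{\dim_FS_{\tau_j}}d\\
&\ge1-\eta-\Bigl(\frac{\delta'}\delta\Bigr)^m\frac1D\cdot\frac{r+1}J\sum_{j=1}^J\psi(\tau_j)-o(1).
\end{align*}
The numbers $m$, $b$, and $\mu$ do not depend on $\delta$ or $\eps$. Choose in turn $\delta$ small, $\eps$ much smaller, $J$ large, and $\ell$ large. Since $D>C_r$, it follows from \eqref{int} that $\sum v(f_i)>0$.

The elements of $S$ are regular on the complement of $H$, which is proper over $V$. They are therefore integral over $\Q[V]$. So we can scale a basis $\phi_1,\ldots,\phi_d$ of $S$ in such a way that
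$$y_n=(\phi_1(x_n),\ldots,\phi_d(x_n))\in\Z^d$$
for almost all $n$. We have $f_i(x_n)=L_i(y_n)$, where $L_1,\ldots,L_d$ are independent linear forms over $F$. For almost all $n$ we have $0<|y_n|\le\exp(O(n))$, while $|L_1(y_n)\cdots L_d(y_n)|$ is exponentially small in $n$. By Theorem~\ref{sub}, a single proper rational subspace contains $y_n$ for almost all $n$. Then a nonzero element of $S$ vanishes at almost all $x_n$, contrary to the definition of $V$. We have proved the following result.

\begin{theorem}\label{main}
Suppose that $\xi_1,\ldots,\xi_g$ are represented by a block structure of rank $r\ge1$. Then the algebraic numbers in $\Q(\xi_1,\ldots,\xi_g)$ form a field of degree at most $(r+1)^r/r!$.
\end{theorem}

\begin{corollary}\label{cor}
\mbox{}
\begin{itemize}
\item[(a)] If ${\bf a}_1,\ldots,{\bf a}_r$ are linearly recurrent, then the algebraic numbers in the field generated by $\mathcal C({\bf a}_1)\cup\cdots\cup\mathcal C({\bf a}_r)$ form a field of degree at most $(r+1)^r/r!$. For $r=1$ and $r=2$ the resulting bounds $2$ and $4$ are attained.
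\item[(b)] If an algebraic number of degree $D$ is a rational function over $\Q$ of automatic continued fractions, then these have at least $\log D$ states in total.
\item[(c)] If the partial quotients of $\xi$ are linearly recurrent, then its Lagrange value
$$\limsup_{n\to\infty}\frac1{q_n|q_n\xi-p_n|}$$
is rational, quadratic, or transcendental.
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{main} and Proposition~\ref{blocks}. The periods of $\sqrt2$ and $\sqrt3$ show that the bounds are attained.

For (c), the Lagrange value is the upper limit of $[a_n,a_{n+1},\ldots]+1/[a_{n-1},\ldots,a_1]$. Pass to a subsequence that realizes the upper limit and along which the shifts of $\bf a$ converge to a two-sided sequence. The value is then $\alpha+1/\beta$ with $\alpha,\beta\in\mathcal C({\bf a})$, and (a) applies with $r=1$.
\end{proof}

\section{Regular sequences}\label{reg}

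Bugeaud's criterion \cite[Theorem 3.1]{B} assumes that $q_n^{1/n}$ is bounded. This can fail for $k$-regular sequences, so we first give a version in which repetitions are measured by $K$. The linear forms in the proof are his.

\begin{lemma}\label{crit}
Let $\xi$ be irrational and not quadratic. Suppose there is a sequence of triples of words $(y,y',z)$, with $y$ shorter than $y'$, such that $yz$ and $y'z$ are prefixes of the expansion of $\xi$. If $K(z)\to\infty$ and $\log K(y')\ll\log K(z)$, then $\xi$ is transcendental.
\end{lemma}

\begin{proof}
Suppose that $\xi$ is algebraic. The integer matrix
$$\gamma=M(y')M(y)^{-1}=M(y'z)M(yz)^{-1}$$
has determinant $\pm1$, is not scalar, and has entries bounded by a fixed power of $K(z)$. Put ${\bf e}=(\xi,1)^T$, ${\bf f}=(1,0)^T$, ${\bf e}^*=(1,-\xi)$, and ${\bf f}^*=(0,1)$. For every prefix $x$, both ${\bf e}^*M(x)$ and $M(x)^{-1}{\bf e}$ are $O(1/K(x))$. So we have four independent linear forms in $\gamma$ satisfying
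\begin{align*}
L_1={\bf e}^*\gamma{\bf e}&\ll\frac1{K(y)K(y')K(z)^2},&L_2={\bf e}^*\gamma{\bf f}&\ll\frac{K(y)}{K(y')}\le1,\\
L_3={\bf f}^*\gamma{\bf e}&\ll\frac{K(y')}{K(y)},&L_4={\bf f}^*\gamma{\bf f}&\ll K(y)K(y').
\end{align*}
Since $\xi$ has degree at least $3$, we have $L_1(\gamma)\ne0$.

Let $W$ be a rational subspace of least dimension $d$ that contains $\gamma$ for infinitely many triples. A line contains at most two integer matrices of determinant $\pm1$, and $0<|L_1(\gamma)|\to0$. So $d\ge2$.

If $d\ge3$, then $L_1$ and $L_2$ are independent on $W$. Otherwise $W$ would be the kernel of $X\mapsto\tr(X{\bf g}{\bf e}^*)$ for some nonzero column $\bf g$, and this kernel is not rational because $\xi$ is irrational. We can therefore select $d$ of the four forms that are independent on $W$, including $L_1$, and including $L_2$ if $d\ge3$. In every case their product at $\gamma$ is $O(K(z)^{-2})$. Theorem~\ref{sub}, applied to the lattice $W\cap\Z^4$, contradicts the minimality of $d$.
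\end{proof}

\begin{theorem}\label{regular}
Conjecture~\ref{conj} holds for every $k$-regular sequence of positive integers with
$$\liminf_{n\to\infty}\frac{\log(a_0\cdots a_n)}{n\log n}=0 .$$
\end{theorem}

\begin{proof}
Define the {\it mass\/} of a word to be the sum of $\log(2a)$ over its letters $a$, and let $\Lambda(x)$ be the mass of the prefix of length $x$. The mass of $z$ lies between $\log K(z)$ and $3\log K(z)+\log2$. The {\it block\/} $(m,N)$ is the word $(a_{k^mN+j})_{0\le j<k^m}$.

Among the subsequences $(a_{k^mN+j})_{N\ge0}$ choose a basis of their span, with $g$ elements, and let $U(N)\in\Z^g$ be the vector of their values at $N$. Every term of the block $(m,N)$ is a linear function of $U(N)$. There is a power $Z$ of $k$ such that $U(0),\ldots,U(Z-1)$ span $\Q^g$. Hence $a_{k^mN+j}\ll_N\max_{N'<Z}a_{k^mN'+j}$, and the mass of the block $(m,N)$ is at most
\begin{equation}\label{mass}
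\Lambda(Zk^m)+O_N(k^m).
\end{equation}

For a fixed $m_0$ we have $\sum_{N<X}\log|U(N)|\le g\Lambda(k^{m_0}X)$, where $|\cdot|$ is the maximum norm. By hypothesis we can fix a power $X\ge64Z^2$ of $k$ for which this sum is at most $(X\log X)/(16gZ)$. Then at most $X/(8Z)$ indices $N<X$ have $|U(N)|>X^{1/(2g)}$. At the other indices $U$ takes at most $\sqrt X\le X/(8Z)$ values. Call $N<X$ {\it repeated\/} if $U(N)=U(N')$ for some other $N'<X$. We see that at most $X/(4Z)$ indices are not repeated.

We claim that for infinitely many $m$, some block $(m,N)$ with $N$ repeated has mass $\gg\Lambda(Xk^m)$. If $\Lambda(k^m)/k^m$ is bounded on a subsequence, this holds because every block has mass at least $k^m\log2$. Otherwise $\Lambda(k^m)/k^m\to\infty$, and then $\Lambda(Zk^m)/Z\le\Lambda(Xk^m)/X$ for infinitely many $m$. For large such $m$, by \eqref{mass}, the blocks whose indices are not repeated have total mass at most
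$$\tfrac14\Lambda(Xk^m)+O(k^m)\le\tfrac12\Lambda(Xk^m).$$
This proves the claim.

Such a block $z$ occurs twice in the prefix of length $Xk^m$, and Lemma~\ref{crit} applies.
\end{proof}

\section{Additional remarks}

Theorem~\ref{regular} covers $\sigma$ and every $k$-regular sequence with $a_n=n^{o(1)}$. An example is $a_n=1+s_2(n)$, where $s_2$ is the sum of the binary digits; here $q_n^{1/n}$ is unbounded. The growth hypothesis was used only to show that most indices are repeated, so the proof also applies to sequences such as $a_n=2^{s_2(n)}$. It does not apply to $[1,4,9,16,\ldots]$, which has no repetitions at all, and for this number we leave Conjecture~\ref{conj} open.

The best possible bound in Corollary~\ref{cor}(a) lies between $2^r$ and $(r+1)^r/r!$. We expect that every algebraic number in these fields lies in a compositum of quadratic fields. We have proved this only for $r=1$. For instance, we cannot rule out that a cubic irrational is the sum of two linearly recurrent continued fractions with different languages.

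\end{document}
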